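\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage{hyperref}
\newcommand{\Pl}{\mathscr{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Classification of planar algebras generated by a 3-box up to dimension 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Jones, Liu and Ren classified the subfactor planar algebras generated by a 3-box satisfying Thurston's relation. We remove both the relation and positivity, and classify all non-degenerate planar algebras generated by a 3-box with box dimensions at most $1,2,6,24$. Besides the HOMFLY-PT family and $E_6$, we find the $2D2$ planar algebra and new planar algebras whose circle parameter is a twelfth root of unity. As a consequence we prove a conjecture of V.~Jones for non-degenerate planar algebras.
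\end{abstract}
\maketitle

\section{Introduction}

Planar algebras \cite{JonPA} allow one to present the standard invariant of a subfactor by generators and relations. Bisch and Jones began to classify those with one small generator and small box spaces. For 2-box generators this program has been carried far \cite{BJ00,BJ03,BJL,Liu}, most recently by Li and Liu \cite{LL}.

For a 3-box generator, V.~Jones singled out the dimension bounds $1,2,6,24$, which the HOMFLY-PT planar algebras $\Pl^H(q,r)$ attain. He conjectured that under these bounds the relations involving at most two generators control all the box spaces \cite[Conjecture 2.5.7]{JonPA}. Thurston showed that they do when they take the form of two $2\leftrightarrow2$ moves, one for each shading \cite{Thu}. These moves, known as Thurston's relation, are the hypothesis of the strongest classification known to us.

\begin{theorem}[C.~Jones, Liu, Ren \cite{JLR}]\label{Thm:JLR}
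A subfactor planar algebra generated by a non-trivial 3-box with Thurston's relation is $E_6$ or the semisimple quotient of $\Pl^H(q,q^N)$, where $N\geq3$, and $q\geq1$ or $q=e^{i\pi/(N+l)}$ with $l\geq3$.
\end{theorem}

Thurston's relation implies the dimension bounds, but the converse fails. Morrison and Penneys \cite{MP} constructed a subfactor planar algebra $2D2$ of index $3+\sqrt5$, whose existence was also known to Izumi. It is generated by a 3-box, and its principal graph is a diamond with arms of length two at opposite corners, so its dimensions are $1,2,6,24$. In this paper we assume only the dimension bounds.

\begin{theorem}[Main Theorem]\label{Thm:main}
Let $\Pl_\bullet$ be a non-degenerate planar algebra over $\C$ with circle parameter $\delta\neq0$, generated by its 3-boxes, such that $\dim\Pl_{n,\pm}\leq n!$ for $n\leq4$. If $\Pl_\bullet$ is not Temperley-Lieb, then it is one of the following.
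\begin{enumerate}
\item A member $\Pl^H[\delta,\tau]$ of the HOMFLY-PT family, where $\delta^2\neq1$, $\tau\in\C\cup\{\infty\}$ and $\tau\neq(\delta^2-2)^2$. For finite $\tau$ it is the non-degenerate quotient of $\Pl^H(q,r)$ with $\tau=(r+r^{-1})^2$.
\item A Galois conjugate of $2D2$ or of its dual. Here $\delta^2=3\pm\sqrt5$.
\item A Galois conjugate of $E_6$. Here $\delta^2=2\pm\sqrt3$.
\item One of eight planar algebras with dimensions $1,2,6,23$, indexed by a primitive twelfth root of unity $\delta$ and a primitive cube root of unity $\omega$, the rotation eigenvalue of the generator.
\end{enumerate}
All of these exist and satisfy the hypotheses.
\end{theorem}

To our knowledge the planar algebras in (4) are new. For subfactors a single bound suffices.

\begin{corollary}\label{Cor:sub}
A subfactor planar algebra generated by its 3-boxes with $\dim\Pl_{4,\pm}\leq24$ is Temperley-Lieb, $2D2$, the dual of $2D2$, or one of those in Theorem \ref{Thm:JLR}. This fails if $24$ is replaced by $25$.
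\end{corollary}

We also obtain Jones's conjecture in the following form. Non-degeneracy cannot be omitted, as we show at the end of \S\ref{Sec:twisted}.

\begin{corollary}\label{Cor:Jones}
Let $\Pl_\bullet$ be non-degenerate and generated by a 3-box, with $\dim\Pl_{n,\pm}\leq n!$ for $n\leq4$. Consider the planar algebra presented by this generator and the relations of $\Pl_\bullet$ among 4-box diagrams with at most two generators. Its $n$-box space has dimension at most $n!$ for every $n$.
\end{corollary}

We borrow from \cite{JLR} the idea of cutting down by the second Jones-Wenzl idempotent. Our trace computations are in the spirit of quadratic tangles \cite{JonQT}, and the use of threefold symmetry follows \cite{MPS}. The main new step is to ask whether two particular 4-boxes commute. Theorem \ref{Thm:JLR} is used only for Corollary \ref{Cor:sub}.

In \S\ref{Sec:Pre} we extend Thurston's evaluation algorithm. In \S\ref{Sec:gen} we set up the generators. We treat trivial rotation eigenvalue in \S\ref{Sec:untwisted} and non-trivial eigenvalue in \S\ref{Sec:twisted}, where the new examples are constructed. In \S\ref{Sec:Pos} we turn to positivity.

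\section{Preliminaries}\label{Sec:Pre}

Our planar algebras are shaded, and both circles have the value $\delta\neq0$. Such a planar algebra is \emph{non-degenerate} if its 0-box spaces are one-dimensional and the form $\Tr(xy)$ is non-degenerate on each box space. It is then determined by the values of the closed diagrams in its generators. It is spherical when the 1-box spaces are one-dimensional. The \emph{dual} is obtained by reversing the shading, and its data carry a bar. A Galois conjugate is obtained by applying an automorphism of $\C$. We write $f_n$ for the Jones-Wenzl idempotents, $e_i$ for the cup-cap diagrams, and $\rho$ for the two-click rotation.

\subsection{HOMFLY-PT planar algebras}
Suppose $r-r^{-1}=\delta(q-q^{-1})$. The planar algebra $\Pl^H(q,r)$ is spanned by oriented framed tangles with alternating boundary orientations. A positive curl equals $r$, a circle equals $\delta$, and the crossing $R$ satisfies $R-R^{-1}=q-q^{-1}$. The $n$-box space has dimension $n!$, and $\Pl^H(q,r)$ is generated by a 3-box \cite[Example 2.5]{JonPA}.

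\subsection{Thurston's skein relations}
Let $S$ be a 3-box. Two copies of $S$ joined by two adjacent strings form a 4-box. We write $I$ and $H=\rho I$ for the two such diagrams with a shaded bigon, and $I'$ and $H'=\rho I'$ for those with an unshaded bigon. Let $\Lambda$ be the span of the 4-box diagrams with at most one $S$.

Regard $S$ as a triple crossing, so that an $n$-box diagram induces one of $n!$ matchings of its boundary points. Thurston \cite[\S1]{Thu} proved that any diagram can be reduced to any minimal diagram with the same matching by three kinds of moves: $I\leftrightarrow H$ or $I'\leftrightarrow H'$, removing a capped crossing, and dropping a circle. For $n=4$ the minimal diagrams are, up to these moves, $I$, $I'$ and $22$ diagrams in $\Lambda$.

\begin{lemma}\label{Lem:eval}
Suppose $S$ is an eigenvector of $\rho$, every capping of $S$ is Temperley-Lieb, and
\begin{equation}\label{Equ:tri}
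H-aI\in\Lambda,\qquad H'-a'I'\in\Lambda+\C I,\qquad a,a'\neq0 .
\end{equation}
Then the $n$-box space generated by $S$ is spanned by $n!$ minimal diagrams. Every closed diagram is a scalar, given by a polynomial in the coefficients of the relations and in $a^{-1},a'^{-1}$.
\end{lemma}

Thurston's relation is the case in which the term $\C I$ is absent.

\begin{proof}
Order diagrams by the number of generators, and then by the number of unshaded regions. A $2\leftrightarrow2$ move preserves both numbers. Replacing $I'$ or $H'$ by $I$ turns an unshaded bigon into a shaded one, so it gives a smaller diagram. Thus each of Thurston's moves holds up to a scalar and smaller diagrams, and no move increases the order. The lemma follows by induction.
\end{proof}

\section{Generators and relations}\label{Sec:gen}

From now on $\Pl_\bullet$ is as in Theorem \ref{Thm:main} and is not Temperley-Lieb. Put
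\[ d=\delta^2-1,\qquad \kappa=d-1,\qquad D=d^2-2d-1=\kappa^2-2 . \]

\subsection{Generators}
If $f_2=0$, then adjacent strings can be reconnected and $\Pl_\bullet$ is Temperley-Lieb. So $1,e_1$ is a basis of $\Pl_{2,\pm}$, and non-degeneracy gives $d\neq0$. Also $d\neq-1$. Let $V$ be the single string and $X$ the image of $f_2$. Put $C_n=\Hom(\mathbf1,X^{\otimes n})$. Since $V\otimes V^*=\mathbf1\oplus X$, we have $C_1=0$ and $\dim\Pl_{n,+}=\sum_k\binom nk\dim C_k$.

We draw $X$ as one edge, and an element of $C_3$ as a trivalent vertex with a marked corner. The bigon with vertices $a,b$ and both marks in the same face equals $\langle a,b\rangle\,\mathrm{id}_X$, for a non-degenerate symmetric form on $C_3$. In $\End(X\otimes X)\cong C_4$ we have the identity $1$, the cup-cap $e$, and the trees
\[
I_{ab}=\begin{tikzpicture}[baseline=-3pt,scale=.55]
\draw(-.7,1)--(0,.4)--(.7,1) (0,.4)--(0,-.4) (-.7,-1)--(0,-.4)--(.7,-1);
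\node at(0,.95){$a$};\node at(0,-1){$b$};\end{tikzpicture}\;,\qquad
H_{ab}=\begin{tikzpicture}[baseline=-3pt,scale=.55]
\draw(-1,.8)--(-.4,0)--(-1,-.8) (-.4,0)--(.4,0) (1,.8)--(.4,0)--(1,-.8);
\node at(-1,0){$a$};\node at(1,0){$b$};\end{tikzpicture}\;,
\]
where each label sits in the marked corner. Diagrams are composed from bottom to top. The rotation $\rho$ exchanges $1$ and $e$, and sends $H_{ab}\mapsto I_{ab}\mapsto H_{ba}$.

Let $T$ be $\sqrt\delta$ times the Temperley-Lieb vertex. Expanding $f_2$ on the inner edges gives
\begin{equation}\label{Equ:T}
H_{TT}+1=I_{TT}+e=:F_T,\qquad \langle T,T\rangle=\kappa .
\end{equation}
If $T=0$, then $1=e$ and $C_3=0$. As $\Pl_\bullet$ is not Temperley-Lieb, the dimension bounds now give $T\neq0$, $\dim C_3=2$ and $\dim C_4\leq9$. Choose a basis $T,S$ of $C_3$ such that moving the mark of $S$ one step counterclockwise multiplies it by $\omega$, where $\omega^3=1$. Then $S$ generates $\Pl_\bullet$, and $I=I_{SS}$, $H=H_{SS}$.

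\subsection{Relations in 4-boxes}
The elements $e$ and $I_{ab}$ span a semisimple ideal, so
\[ \End(X\otimes X)=\C\oplus\End(C_3)\oplus B,\qquad \dim B\leq4 . \]
Let $z$ be the unit of $B$, and write $x_0,x_1$ for the first two components of $x$. Then
\begin{equation}\label{Equ:trace}
\Tr(x)=x_0+d\tr(x_1)+\Tr(zx),\qquad \Tr(z)=D .
\end{equation}
We have $(H_{ab})_0=\langle a,b\rangle$ and $\Tr(H_{ab})=0$, and $(H_{ab})_1$ sends $c$ to the triangle with vertices $a,b,c$. Define
\[ h=zH_{ST},\quad h'=zH_{TS},\quad g=zH_{SS},\qquad Q=H_{ST}H_{TS},\quad Q'=H_{TS}H_{ST}. \]
Inside $B$ we write scalars for multiples of $z$. For instance $zH_{TT}=-1$.

\begin{lemma}\label{Lem:B}
The algebra $B$ is commutative or isomorphic to $M_2(\C)$.
\end{lemma}
\begin{proof}
The trace is non-degenerate on $B$. If $B$ is not commutative, then $\Tr([x,y]w)$ is a non-zero alternating trilinear form on $B/\C z$. Hence $\dim B=4$, the centre is $\C z$, and the commutators span a space of dimension $3$. If $B\not\cong M_2(\C)$, then $B$ is commutative modulo its radical, so the radical has codimension one. Its last non-zero power is then central, a contradiction.
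\end{proof}

Let $L=\spn\{1,e,I_{TT},I_{ST},I_{TS},H_{ST},H_{TS}\}$. Then $L\subset\Lambda$, and cutting down by $f_2$ maps $\Lambda$ onto $L$.

\begin{lemma}\label{Lem:Q}
We have $\rho Q=\omega^2Q'$. With a suitable choice of $I'$, we have $Q\equiv\delta I'$ modulo $\Lambda$.
\end{lemma}
\begin{proof}
The diagram $Q$ is a square with vertices $S,T,S,T$. Its rotation is $Q'$ with both marks moved one step counterclockwise. Now expand the $f_2$'s in $Q$. Those adjacent to an $S$ are absorbed. If both of the other two are replaced by the identity, we get $\delta I'$. In the remaining terms the copies of $S$ share at least three adjacent strings, so they form a 3-box and the term lies in $\Lambda$.
\end{proof}

The one-click rotation carries $\Lambda$ to $\bar\Lambda$ and exchanges the shadings. So, modulo $\Lambda$ and up to non-zero scalars, it exchanges the pairs $\{I_{SS},H_{SS}\}$ and $\{Q,Q'\}$ of $\Pl_\bullet$ with the pairs $\{\bar Q,\bar Q'\}$ and $\{\bar I_{SS},\bar H_{SS}\}$ of the dual.

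\section{Untwisted case}\label{Sec:untwisted}

In this section $\omega=1$, so marks can be ignored and we may add multiples of $T$ to $S$. Put $t=\langle S,T\rangle$. A tetrahedron labelled by $S$ and $T$ has a repeated label, so its value is invariant under all permutations of the labels. Hence $(H_{ST})_1=(H_{TS})_1$, and
\begin{equation}\label{Equ:comm}
Q-Q'=[h,h'] .
\end{equation}

The $(\pm1)$-eigenspaces of $\rho$ on $L$ are spanned by $1\pm e$ and $H_{ST}+H_{TS}\pm(I_{ST}+I_{TS})$, together with $F_T$ for the sign $+$. If $H_{SS}\pm I_{SS}\in L$, adding a multiple of $T$ to $S$ removes the mixed trees. For the sign $-$ this leaves
\begin{equation}\label{Equ:S}
H_{SS}+c\,1=I_{SS}+c\,e=:F_S,\qquad \langle S,S\rangle=c\kappa ,
\end{equation}
for some $c\in\C$, where the second equation is a capping of the first. Non-degeneracy on $C_3$ then says that $t^2\neq c\kappa^2$. Capping \eqref{Equ:S} at the side reduces two copies of $S$ that share three adjacent strings, with coefficients determined by $\delta,c,t$.

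\subsection{The commutative case}

\begin{proposition}\label{Prop:H}
For $\delta^2\neq0,1$ and $\tau\in\C\cup\{\infty\}$ with $\tau\neq\kappa^2$, there is a unique non-degenerate planar algebra $\Pl^H[\delta,\tau]$ generated by a rotation invariant vertex $S$ that satisfies \eqref{Equ:S} and $Q=Q'$, with $t^2/c=\tau$. For finite $\tau$ it is the non-degenerate quotient of $\Pl^H(q,r)$, where $\tau=(r+r^{-1})^2$.

If $[h,h']=0$ both in $\Pl_\bullet$ and in its dual, then $\Pl_\bullet$ is of this form.
\end{proposition}
\begin{proof}
By Lemma \ref{Lem:Q} the relations give Thurston's relation, with coefficients polynomial in $c,t$. Rescaling $S$ replaces $(c,t)$ by $(\lambda^2c,\lambda t)$. So Lemma \ref{Lem:eval} gives uniqueness.

For finite $\tau$, choose $q,r$ with the given $\delta$ and $\tau$. In $\Pl^H(q,r)$, let $\phi\colon X\to\bar X$ be the crossing cut down by $f_2$ at both ends. Seen as an endomorphism of two parallel strings it is $\psi=R-r/\delta$. We have $\Tr\psi=0$ and $\psi^2=-\delta^{-1}(r+r^{-1})\psi+d\delta^{-2}$, so
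\[ \Tr\psi^2=d,\qquad \delta\Tr\psi^3=-(r+r^{-1})d . \]
The first equation says that $\phi$ is inverse to its rotation by $\pi$. Let $S$ be $\bar T$ with $\phi$ on each leg. It is rotation invariant, and it inherits \eqref{Equ:S} with $c=1$ from \eqref{Equ:T}. The second equation says that $t=-(r+r^{-1})$. As $t^2\neq\kappa^2$, the vertices $T,S$ form a basis of $C_3$. Modulo tangles that factor through two strings, the 4-boxes form the tensor product of the Hecke algebras of the two upward and the two downward strings. This is commutative, so $Q=Q'$ by \eqref{Equ:comm}.

For fixed $\delta$, the values of closed diagrams are polynomials in $c,t$. They respect the relations for generic $(c,t)$, hence also for $(c,t)=(0,1)$. This gives $\Pl^H[\delta,\infty]$.

Finally, suppose both commutators vanish. Then $Q=Q'$ and $\bar Q=\bar Q'$. The latter gives $H-I\in\Lambda$, so $H_{SS}-I_{SS}\in L$ and we obtain \eqref{Equ:S}.
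\end{proof}

\subsection{The non-commutative case}

\begin{lemma}\label{Lem:nc}
Suppose $[h,h']\neq0$. Then $S$ can be chosen to satisfy \eqref{Equ:S} with $c=1$ and $t=0$. We have $\kappa D\neq0$, and
\begin{gather}
h^2=h'^2=d,\qquad \Tr(hh')=-2d,\label{Equ:hh}\\
Q+Q'=\alpha(F_T+F_S)+\beta(1+e),\qquad \alpha=\frac{2(d+1)}D,\quad\beta=-\frac{4d}D .\label{Equ:sq}
\end{gather}
In particular \eqref{Equ:tri} holds, and $\Pl_\bullet$ is determined by $\delta$. The elements $1,h,h',hh'$ form a basis of $B\cong M_2(\C)$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem:B}, $B\cong M_2(\C)$. Thus $\Tr=\frac D2\tr$ on $B$, and $D\neq0$. The elements $1,h,h'$ are independent, so they span the orthogonal complement of $[h,h']$. Let $\Delta\in C_3$ be the triangle with vertices $S,S,T$. Both $\Tr(H_{SS}Q)$ and $\Tr(H_{SS}Q')$ are prisms equal to $d\langle\Delta,\Delta\rangle$. By \eqref{Equ:comm}, $g$ is orthogonal to $[h,h']$. Hence $g\in\spn\{1,h,h'\}$, that is, $H_{SS}\equiv aI_{SS}$ modulo $L$ for some $a$. The independence of $1,h,h'$ also shows that $I_{SS}\notin L$. Applying $\rho$ gives $a=\pm1$.

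Suppose $a=-1$. After adding a multiple of $T$ to $S$, we have
\[ H_{SS}+I_{SS}=c(1+e)+mF_T \]
for some $c,m$. Then $g=c$ and $\Delta=(c+m\kappa)T-tS$. Apply this relation to the two left vertices of $H_{SS}H_{ST}$ and multiply by $z$. We get $gh+zH_{S\Delta}=ct-mh'$, or
\[ (2c+m\kappa)h+mh'=2ct . \]
So $c=m=0$ and $H_{SS}=-I_{SS}$. Capping gives $\langle S,S\rangle=0$. The tetrahedron $S,S,T,T$ gives $\langle T,\Delta\rangle=\langle S,(H_{TT})_1S\rangle$, which reads $-t^2=t^2$. Thus $S$ is orthogonal to $C_3$, a contradiction.

So \eqref{Equ:S} holds, and $(H_{ST})_1$ sends $T\mapsto tT-S$ and $S\mapsto\Delta=tS-cT$. By \eqref{Equ:trace}, $\Tr(h)=-(2d+1)t$. Applying \eqref{Equ:T} to the two right vertices of $H_{ST}^2$ gives $h^2=th+cd$. Since $h$ is not a scalar, $\tr h=t$. Comparing the two traces gives $(d+1)^2t=0$, so $t=0$. Then $c\kappa\neq0$, and we rescale $S$ to make $c=1$.

Now $\Tr(Q)=0$, $Q_0=0$ and $Q_1=1$, which gives \eqref{Equ:hh}. As $h,h'$ are traceless matrices, $hh'+h'h$ is a scalar, equal to $\beta$. Both sides of \eqref{Equ:sq} therefore have the components $0$, $2$, $\beta$. By Lemmas \ref{Lem:eval} and \ref{Lem:Q}, $C_4=L+\C I_{SS}+\C Q$, and the last assertion follows.
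\end{proof}

The 4-boxes put no further restriction on $d$ here. We find one in the 5-boxes.

\begin{proposition}\label{Prop:2D2}
If $[h,h']\neq0$, then $d^2-4d-1=0$, that is, $\delta^2=3\pm\sqrt5$.
\end{proposition}
\begin{proof}
Let $A$ be the quotient of $\End(X\otimes X\otimes V)$ by the span of the morphisms that factor through $X\otimes V$. Equivalently, $A=\Pl_{5,+}/(e_1,\dots,e_4)$. Let $\mu\colon X\otimes V\to V$ be the Temperley-Lieb vertex, normalized by $\sqrt\delta$, and define $H_{a\mu}\in\End(X\otimes V)$ like $H_{ab}$. The analogues of \eqref{Equ:T} are
\begin{equation}\label{Equ:mu}
\mu(1\otimes\mu)=\mu(T\otimes1)+\mathrm{cap}\otimes1,\qquad H_{T\mu}+1=\mu^*\mu ,
\end{equation}
where $\mu^*$ is the reflected diagram. They give $H_{S\mu}^2=d-\mu^*\mu$, and $\mu\mu^*=d$.

\emph{Step 1: $A\neq0$.}
Since $H_{S\mu}$ has trace zero, $X\otimes V=V\oplus P_+\oplus P_-$, with simple summands $P_\pm$ of the same trace $\delta\kappa/2$. Every cap kills $S$, and $S^2\in\C f_3$. The rotated generator has these properties too, so the same decomposition and \eqref{Equ:hh} hold in the dual. Moreover $H-I\in\Lambda$ gives $[\bar h,\bar h']\in\spn\{1,\bar h,\bar h'\}$. By the last assertion of Lemma \ref{Lem:nc}, applied to the dual, this forces $[\bar h,\bar h']=0$.

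Suppose $A=0$. Rotation by $\pi$ shows that $\bar A=0$. Let $y\in\bar B$ be an idempotent with image $U$. Then $U\otimes\bar V$ is a sum of copies of $\bar V$ and $\bar P_\pm$. By Frobenius reciprocity $\bar V$ does not occur, and the $\bar P_\pm$ occur $\dim\bar By$ times in total. So $2\Tr(y)=\kappa\dim\bar By$. Taking $y=\bar z$ gives $D=2\kappa$, so $\kappa=1\pm\sqrt3$. Taking $y=\frac12(1+\bar h\bar h'/d)$ gives $(D-2)/\kappa\in\mathbb Z$. Then $2/\kappa\in\mathbb Z$, a contradiction.

\emph{Step 2: relations in $A$.}
Put $h_1=H_{ST}\otimes1$, $h_2=H_{TS}\otimes1$ and $h_3=1\otimes H_{S\mu}$. In $A$ we have $h_i^2=d$ and
\[ H_{TT}\otimes1=H_{SS}\otimes1=1\otimes H_{T\mu}=-1 . \]
Applying \eqref{Equ:S} to the two middle vertices gives $h_2h_3=h_3h_2$.

For a four-legged diagram $x$, let $K(x)$ be obtained by inserting $x$ into the middle strand with its legs pointing left, up, right and down. The left leg is attached to the first strand by $S$, and the right leg to $V$ by $\mu$. In $A$ we have $K(1)=K(e)=0$, $K(F_T)=-h_1$ and $K(F_S)=-h_3$.

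Apply \eqref{Equ:S} to the two vertices on the first strand of $h_1h_3h_1$. The tree term is $K$ of one of the squares $Q,Q'$. The term that joins the two rungs contains the triangle $T,S,T$, which equals $-S$, so it contributes $-h_3$. The last term vanishes in $A$. Similarly, apply \eqref{Equ:mu} to the two vertices on $V$ in $h_3h_1h_3$. We get $K$ of the other square, and the triangle $\Delta=-T$ contributes $-h_1$. By \eqref{Equ:sq},
\begin{equation}\label{Equ:braid}
h_1h_3h_1+h_3h_1h_3=-(1+\alpha)(h_1+h_3).
\end{equation}

\emph{Step 3.}
The algebra $A$ contains a unital copy of $B$, so $A=M_2(A_0)$ with $A_0\neq0$. Put $s_i=h_i/\sqrt d$ and $\gamma=\beta/(2d)=-2/D$. Since $s_1,s_2$ generate $M_2(\C)$, they have no common eigenvector, and we may assume
\[ s_1=\begin{pmatrix}\gamma&\nu\\ \nu&-\gamma\end{pmatrix},\quad s_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad s_3=\begin{pmatrix}x&0\\0&y\end{pmatrix}, \]
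where $\nu^2=1-\gamma^2\neq0$, and $x,y\in A_0$ are involutions. Put $m=-(1+\alpha)/d$. The sum of the diagonal entries of \eqref{Equ:braid} and its upper right entry give
\[ (1-m)(x+y)=0,\qquad \gamma(x-y)+xy=m . \]
The equation $m=1$ means $(d+1)\kappa^2=0$, which is excluded. So $y=-x$ and $2\gamma x=1+m$. Hence $1+m=\pm2\gamma$, which after multiplication by $dD$ reads $d^3-3d^2-d-1=\mp4d$. One sign gives $(d-1)^3=0$, and the other gives $(d+1)(d^2-4d-1)=0$. As $d\neq\pm1$, the proposition follows.
\end{proof}

\section{Twisted case}\label{Sec:twisted}

In this section $\omega\neq1$. Then $\langle S,T\rangle=0$, every cap kills $S$, and $\kappa\neq0$. We normalize $\langle S,S\rangle=\kappa$ and put $\eta=\omega^2$.

\subsection{Classification}
Applying \eqref{Equ:T} and keeping track of the marks, we find in the basis $T,S$
\begin{equation}\label{Equ:mat}
(H_{TT})_1=\begin{pmatrix}\kappa-1&0\\0&-1\end{pmatrix},\quad
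(H_{ST})_1=\begin{pmatrix}0&-\eta\\-\bar\eta&u\end{pmatrix},\quad
(H_{TS})_1=\begin{pmatrix}0&-\bar\eta\\-\eta&u\end{pmatrix},
\end{equation}
for some $u\in\C$. For example, the entry $-\eta$ of $(H_{ST})_1$ comes from the tetrahedron that computes $(H_{TT})_1S=-S$, with both marks moved one step counterclockwise. The triangle $S,S,T$ with both marks in the outer region between the two $S$'s equals $uS-T$. Indeed, its pairings with $T$ and $S$ differ from the above tetrahedra by moving two marks in opposite directions. This triangle expresses $S^2$ in terms of $S$ and $f_3$. From \eqref{Equ:T} and \eqref{Equ:trace}, and since $\Tr(Q)=0$, we obtain
\begin{gather}
Q_1=\begin{pmatrix}\eta^2&-\eta u\\-\eta u&\eta+u^2\end{pmatrix},\qquad h^2=uh+d,\qquad h'^2=uh'+d,\label{Equ:quad}\\
\Tr(h)=\Tr(h')=-du,\qquad \Tr(hh')=d(1-u^2).\label{Equ:tw}
\end{gather}
The matrix $Q'_1$ is obtained from $Q_1$ by exchanging $\eta$ and $\bar\eta$.

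A closed diagram vanishes if it has a rotational symmetry of order three whose axis meets exactly one $S$, because the symmetry multiplies it by $\omega^{\pm1}$. This applies to the tetrahedron with four $S$'s. So $(H_{SS})_1$ has diagonal $(-1,0)$, and $\Tr(g)=1$. It also applies to $\Tr(Q^2)$, which is a cube with alternating labels $S$ and $T$. Therefore
\begin{equation}\label{Equ:cube}
\Tr\big((hh')^2\big)=-d\tr(Q_1^2)=-d(u^4-2u^2-1).
\end{equation}

\begin{lemma}\label{Lem:twcomm}
The elements $h$ and $h'$ commute.
\end{lemma}
\begin{proof}
Otherwise $B\cong M_2(\C)$ and $\tr h=u$. Then $\frac D2u=-du$, and $D+2d=d^2-1\neq0$ gives $u=0$. So $hh'+h'h$ is the scalar $\beta=2d/D$, and
\[ Q+Q'=\beta\,1-\frac\beta d\,e-\frac{1+\beta}\kappa\,(I_{TT}+I_{SS}). \]
Apply $\rho$, which sends the left side to $\eta Q'+\bar\eta Q$. The lower right entries of the components in $\End(C_3)$ give $2=-\beta/d+(1+\beta)/\kappa=\kappa/D$. Hence $2\kappa^2-\kappa-4=0$.

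On the other hand $(hh')^2=\beta hh'-d^2$, so \eqref{Equ:cube} reads $2d/D-dD=1$. With $D=\kappa/2$ this becomes $(\kappa+2)(\kappa^2-\kappa-4)=0$. The two equations for $\kappa$ have no common root.
\end{proof}

By \eqref{Equ:quad}, the commutation of $h$ and $h'$ is equivalent to the relation
\begin{equation}\label{Equ:R}
\kappa(Q-Q')=(\eta-\bar\eta)(I_{SS}-I_{TT}-uI_{ST}-uI_{TS}).
\end{equation}

\begin{lemma}\label{Lem:R}
Relation \eqref{Equ:R} and its dual, together with the relations in 3-boxes, imply Thurston's relation, with coefficients determined by $\delta,\omega,u$.
\end{lemma}
\begin{proof}
Work modulo $\Lambda$, and note that $\rho^2$ fixes $I$ and $Q$. By Lemma \ref{Lem:Q} the two relations say
\[ I\equiv\lambda(1-\bar\eta\rho)Q,\qquad Q\equiv\lambda'\rho^j(1-\eta'\rho)I, \]
where $\lambda\lambda'\neq0$ and $\eta'$ is a primitive cube root of unity. So $I\equiv p(\rho)I$, where $p(x)=\lambda\lambda'x^j(1-\bar\eta x)(1-\eta'x)$. Since $|p(1)|=3|p(-1)|$, we cannot have $p(1)=p(-1)=1$. Thus $\rho I\equiv\pm I$, and then $\rho Q\equiv\pm Q$. The parameters of the dual are computed from the relations in 3-boxes, so all coefficients are determined by $\delta,\omega,u$.
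\end{proof}

\begin{proposition}\label{Prop:tw}
We have $(d^2-2d-2)(d^2+d+1)=0$. Moreover $\Pl_\bullet$ satisfies Thurston's relation and is determined by $\delta$ and $\omega$.
\end{proposition}
\begin{proof}
Apply $\rho$ to \eqref{Equ:R} and multiply by $z$:
\begin{equation}\label{Equ:g}
\kappa\,hh'=g+1-u(h+h').
\end{equation}
The trace of this equation is $\kappa d(1-u^2)=1+D+2du^2$, so $u^2=1/(d+1)$. Since $(hh')^2=(uh+d)(uh'+d)$, Equation \eqref{Equ:cube} becomes $dD-1=(2d+1)u^2$. Eliminating $u^2$ gives
\[ 0=d^4-d^3-3d^2-4d-2=(d^2-2d-2)(d^2+d+1). \]
The sign of $u$ changes with the sign of $S$. Lemma \ref{Lem:twcomm} also holds for the dual, so Lemmas \ref{Lem:R} and \ref{Lem:eval} complete the proof.
\end{proof}

\subsection{Construction}\label{Sec:con}
It remains to realize the roots of $d^2+d+1$. Let $\zeta$ be a primitive twelfth root of unity, so that $\zeta^6=-1$ and $\zeta^4-\zeta^2+1=0$. Take $\delta=\zeta$, so $d=\zeta^4$.

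Let $\Gamma$ be an infinite tree in which every vertex $x$ has a parent and a trivalent child $xa$. A trivalent vertex has one further child $xb$, which is bivalent. Choose non-zero weights with $w(xa)=\zeta^3w(x)$ and $w(xb)=\zeta w(x)$. Then $\sum_{y\sim x}w(y)=\delta w(x)$ for every $x$.

We use the graph planar algebra of $\Gamma$ \cite{JonGPA} in the following normalization. An $n$-box is a function on closed walks of length $2n$. Tangles act by state sums, in which a region with label $x$ contributes $w(x)^{\chi-j}$. Here $\chi$ is the Euler characteristic of the region, and $j$ is the number of components in which it meets the outer boundary. An $n$-box is a block matrix, whose block $(x,y)$ is indexed by the walks of length $n$ from $x$ to $y$.

Call a geodesic of length three \emph{special} if one of its ends is bivalent and is followed by its parent and grandparent. Put $\varepsilon=\zeta^{-2}$ on special geodesics and $\varepsilon=\zeta^2$ on the others. Let $\sigma=\zeta^{-4}$ and $\theta=\sigma^2$. Up to a cyclic shift, every closed walk of length six has one of the two forms below, and we define $S$ by
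\begin{gather*}
S(v_1,\dots,v_5,v_0)=\sigma S(v_0,\dots,v_5),\\
S(x_0,x_1,x_2,x_3,x_2,x_1)=\frac{\varepsilon(x_0,x_1,x_2,x_3)}{w(x_1)w(x_2)},\qquad
S(v,y_1,v,y_2,v,y_3)=-\frac{s_v(y_1,y_2,y_3)}{w(v)^2},
\end{gather*}
where $x_0,\dots,x_3$ is a geodesic. If $v$ is bivalent, then $s_v=0$. If $v$ is trivalent, with parent $p$ and children $a=va$, $b=vb$, then $s=s_v$ is given by $s(y_2,y_3,y_1)=\theta s(y_1,y_2,y_3)$ and
\begin{gather*}
s(y,y,y)=s(a,p,a)=s(a,b,a)=0,\qquad s(b,p,b)=s(b,a,b)=\zeta^5,\\
s(p,a,p)=\zeta,\qquad s(p,b,p)=\zeta^{-3},\qquad s(p,a,b)=s(b,a,p)=\zeta^3 .
\end{gather*}

\begin{lemma}
Every cap kills $S$.
\end{lemma}
\begin{proof}
There are two conditions to check, for neighbours $y\neq y'$ and $y_1,y_2$ of a vertex $v$:
\[ s_v(y,y',y)=\sum_{x\sim y,\ x\neq v}\frac{w(x)}{w(y)}\,\varepsilon(x,y,v,y'),\qquad \sum_{y\sim v}\frac{w(y)}{w(v)}\,s_v(y_1,y,y_2)=0 . \]
For $y=va$ the first sum is $\zeta^3\zeta^2+\zeta\zeta^{-2}=0$. For $v$ bivalent and $y$ its parent, it is $(\zeta^{-3}+\zeta^3)\zeta^2=0$. Now let $v$ be trivalent. For $y=b$ the sum is $\zeta^3\zeta^2$. For $y=p$ it is $\zeta^{-1}\zeta^2$ if $y'=a$, and $\zeta^{-1}\zeta^{-2}$ if $y'=b$. These are the values of $s_v$.

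In the second sum the weights of $p,a,b$ are $\zeta^{-3},\zeta^3,\zeta$. For $(y_1,y_2)=(a,a),(b,b),(p,p)$ the sum is $0$, $(\zeta^{-3}+\zeta^3)\zeta^5$, $\zeta^4+\zeta^{-2}$. For $(p,b)$ and $(b,p)$ it is $-1-\theta-\bar\theta$. For $(a,p)$ and $(p,a)$ it is $\theta^{\pm1}(\zeta^{-2}+\zeta^4)$. For $(a,b)$ and $(b,a)$ it is $\theta^{\pm1}(1+\zeta^6)$. All of these vanish.
\end{proof}

\begin{lemma}\label{Lem:P}
The 3-box $P=(S-\zeta^2f_3)/(\zeta^{-2}-\zeta^2)$ is an idempotent, so $S^2=S-f_3$. Its block $(x,y)$ has rank one if $x,y$ are adjacent or are the ends of a special geodesic. All its other blocks vanish.
\end{lemma}
\begin{proof}
This is clear at distance three. Since $P$ is invariant under rotation by $\pi$, it remains to treat a child $y$ of $x$. Let $J$ be the set of neighbours of $x$ other than $y$ if $y=xa$, and let $J=\{xa\}$ if $y=xb$. Consider the walks $\pi_0=(x,y,ya,y)$ and $\pi_i=(x,i,x,y)$ for $i\in J$. Their number is $\deg x+\deg y-3$, the rank of $f_3$ in this block.

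Scale the row and column of $\pi_0$ by $w(y)$, and the others by $w(x)$. Using $f_3=1-\zeta^{-3}(e_1+e_2)+\zeta^{-4}(e_1e_2+e_2e_1)$, we find the submatrices
\[ f_3=\begin{pmatrix}0&\zeta^{-4}\\ \zeta^{-4}&\delta_{ij}\frac{w(x)}{w(i)}-\zeta^{-3}\end{pmatrix},\qquad
S=\begin{pmatrix}0&\sigma\zeta^2\\ \sigma^{-1}\zeta^2&-s_x(i,y,j)\end{pmatrix},\qquad i,j\in J . \]
The first is invertible. So the submatrix of $Pf_3^{-1}$, meaning that of $P$ times the inverse of that of $f_3$, represents $P$ on the image of $f_3$.

The first row of $S-\zeta^2f_3$ is zero. Its other rows are equal: when $J=\{p,b\}$, all four lower right entries are $-\zeta^3-\zeta^5$. Its first column is $\zeta^{-2}-\zeta^2$ times that of $f_3$. So $P$ has rank one and has the eigenvalue $1$, as required.
\end{proof}

Since $\Tr(S^2)=-\delta\kappa\neq0$, a multiple of $S$ is a normalized vertex as above. The idempotent $z$, Equations \eqref{Equ:mat}--\eqref{Equ:tw} and Lemma \ref{Lem:R} depend only on the relations in 3-boxes, so they are available here. Let $S_1$, $P_1$ be $S$, $P$ with a string added on the right, and let $S_2$, $P_2$ be their rotations by $\pi$. Comparing $S^2=S-f_3$ with \eqref{Equ:quad} gives $h=uS_1z$, $h'=uS_2z$ and $u^2=-d$.

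\begin{lemma}\label{Lem:PP}
We have $P_1P_2z=P_2P_1z=0$, in both shadings.
\end{lemma}
\begin{proof}
We have $\Tr(P)=\zeta^5\neq0$. By Wenzl's formula, $P_1(1-z)$ is equivalent to $f_2$. So the rank of $P_1z$ in the block $(x,y)$ is the sum of the ranks of $P$ in the blocks $(x,y')$ with $y'\sim y$, minus the rank of $f_2$ in the block $(x,y)$.

By Lemma \ref{Lem:P}, this rank is one when $x=y$. At distance two, with midpoint $m$, it is the number of special geodesics $(x,m,y,y')$. At distance four it is non-zero only if the first three steps are special. The mirror statements hold for $P_2z$.

No geodesic $v_0,\dots,v_4$ has both $v_0\dots v_3$ and $v_1\dots v_4$ special. Indeed, the relevant bivalent ends cannot be adjacent. If they were $v_3$ and $v_1$, then $v_1$ and $v_2$ would be each other's parents. If they were $v_0$ and $v_4$, then $v_2$ would have two trivalent children. Hence in every block with $x\neq y$, one of $P_1z$, $P_2z$ is zero.

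Let $M$ be $P_1P_2z$ or $P_2P_1z$. It is supported on the blocks $(x,x)$, where it has rank at most one. By \eqref{Equ:tw} and $\zeta^2=d+1$,
\[ (\zeta^{-2}-\zeta^2)^2\Tr(M)=-(1+d)+2d(d+1)+dD=d^3-1=0 . \]
The right partial trace of $M$ reduces to a combination of $S$ and Temperley-Lieb diagrams, and it absorbs $P$. So it is a multiple of $P$, and therefore zero. Since only the blocks $(x,x)$ contribute to it, $M(\pi,\pi')=0$ whenever the walks $\pi,\pi'$ have the same last step.

Suppose the block $(x,x)$ is non-zero. As $M$ is invariant under rotation by $\pi$, we can write $M(\pi,\pi')=\lambda\,\xi(\pi)\,\xi(\text{reverse of }\pi')$ with $\lambda\neq0$. So for the walks $(x,v_1,v_2,v_3,x)$ in the support of $\xi$, the set of $v_1$'s is disjoint from the set of $v_3$'s. In particular $v_2=x$ for all of them. As $e_1$ and $e_3$ kill $\xi$, each of the two sets has at least two elements. Thus $\deg x\geq4$, a contradiction. The argument does not depend on the shading.
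\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We first complete the construction. By Lemma \ref{Lem:PP}, Relation \eqref{Equ:R} holds in both shadings. By Lemmas \ref{Lem:R} and \ref{Lem:eval}, the planar algebra generated by $S$ has dimensions at most $n!$. Its non-degenerate quotient contains $S\neq0$, because $\Tr(S^2)\neq0$. So this quotient is twisted with $\delta=\zeta$, and its mirror image has the other value of $\omega$. By \eqref{Equ:g}, $B$ is spanned by the idempotents $P_1z$, $P_2z$ and $(1-P_1-P_2)z$. Their traces $d^2,d^2,-d$ are non-zero, so the 4-box space has dimension $23$. With Proposition \ref{Prop:tw}, this gives exactly the eight planar algebras in (4).

The other twisted cases have $\delta^2=2\pm\sqrt3$. The $E_6$ planar algebra is generated by a 3-box and is twisted, with $\delta=2\cos\frac\pi{12}$ \cite{JonAnn}. The automorphisms of $\C$ permute the eight possible pairs $(\delta,\omega)$ transitively. So Proposition \ref{Prop:tw} gives (3).

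Let $\omega=1$. If $h,h'$ commute in both shadings, then Proposition \ref{Prop:H} gives (1). Otherwise, after passing to the dual if necessary, $\delta^4-6\delta^2+4=0$ and $\Pl_\bullet$ is determined by $\delta$, by Lemma \ref{Lem:nc} and Proposition \ref{Prop:2D2}. The $2D2$ planar algebra satisfies our hypotheses, and its diamond gives $B\cong M_2(\C)$. It is untwisted because of its index, and it is not in (1), where $B$ is commutative. So it realizes one root of this irreducible polynomial, and its conjugates realize the others. This is (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Jones}]
If $\Pl_\bullet$ is Temperley-Lieb, the generator is eliminated by one of the relations. Otherwise we have verified the hypotheses of Lemma \ref{Lem:eval} for $\Pl_\bullet$ or its dual. They are relations among diagrams with at most two generators. Those in smaller box spaces are recovered from 4-boxes by adding strings and closing them, since $\delta\neq0$.
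\end{proof}

\begin{remark}
Take a rotation invariant 3-box $S$. Set to zero every diagram that contains a capped $S$, a shaded bigon between two copies of $S$, or at least three copies of $S$. The result is a degenerate planar algebra with dimensions $1,2,6,24$. The relations with at most two generators kill only diagrams of the first two kinds. They leave independent the infinitely many closed diagrams obtained by doubling the edges of a prism, with the bigons unshaded. So Corollary \ref{Cor:Jones} needs non-degeneracy.
\end{remark}

\section{Positivity}\label{Sec:Pos}

\begin{proof}[Proof of Corollary \ref{Cor:sub}]
The numbers $m_n=\dim\Pl_{n,+}$ are the moments of a probability measure on $[0,\infty)$, so they are log-convex. Thus $m_2^2\leq m_4\leq24$ and $m_1^2\leq m_2\leq4$. If $m_1=2$, then $V\otimes V^*=\mathbf1\oplus\mathbf1$. This is impossible, as $V=V_1\oplus V_2$ with inequivalent simple summands and $V_1\otimes V_2^*$ does not contain $\mathbf1$. So $m_1=1$, and $m_2^3\leq m_4$ gives $m_2\leq2$. If $m_2=1$, then $\Pl_\bullet$ is Temperley-Lieb. If $m_2=2$ and $k=\dim C_3$, then $m_4\geq8+4k+k^2$. So $k\leq2$ and $m_3\leq6$.

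Theorem \ref{Thm:main} now applies. In cases (1), (3) and (4) Thurston's relation holds, and we use Theorem \ref{Thm:JLR}. In case (2), $\delta\geq1$ forces $\delta=\sqrt{3+\sqrt5}$. The involution is unique, because $\Pl_\bullet$ is generated by the central idempotents of $\Pl_{3,+}$, which must be self-adjoint.

For the last assertion, let $PGL_3(\mathbb F_2)$ act on the seven points of the Fano plane. It has $1,2,6,25$ orbits on tuples of length $1,2,3,4$. These are the dimensions of the associated subgroup subfactor planar algebra, which has index $7$. The subalgebra generated by its 3-boxes is not Temperley-Lieb and has $m_4\leq25$. It suffices to see that $7$ is not an index in Theorem \ref{Thm:JLR}.

For $q\geq1$ we have $\delta\geq3$. Otherwise $\delta=\sin\frac{N\pi}{N+l}/\sin\frac\pi{N+l}$, which is symmetric and increasing in $N$ and $l$. For $N=3$ all Galois conjugates of $\delta$ are at least $-1$, so $\delta\neq\sqrt7$. For $(N,l)=(4,4)$ we have $\delta^2=4+2\sqrt2<7$, and for $(4,5)$ we have $\delta^2>8$. So the index $7$ does not occur.
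\end{proof}

\end{document}
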